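\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\be{\mathbf{e}}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\p{\partial}
\def\div{\operatorname{div}}

\title{Derivation of the Maxwell--Stefan system from interacting particles in the whole moderate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the Maxwell--Stefan system, in any dimension and for any number of species with arbitrary binary diffusivities, as the limit of $N$ light Langevin particles. Each particle feels friction from a fixed background and from its neighbours within distance $\eps$. The only relation required between $N$ and $\eps$ is that the number of neighbours $N\eps^d$ diverges, and we show that the result fails when this number has a finite positive limit. For initial laws with entropy $O(N)$, all limit points of the empirical measures are global weak solutions. As long as a smooth positive solution exists, propagation of chaos holds in relative entropy and in $L^1$, with an algebraic rate. The main tool is a family of vector fields on configuration space which are small on dense clusters and whose divergence is known exactly.
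\end{abstract}

Maxwell--Stefan Equations, Moderate Interaction, Relative Entropy

\section{Introduction}

How the laws of multicomponent diffusion emerge from the motion of individual particles is a basic question in the modelling of mixtures, with applications to gas separation, membranes, electrolytes and respiration \cite{KW97}. The standard macroscopic model goes back to Maxwell and Stefan \cite{Max67,St71}. On the torus $\T^d=\R^d/\Z^d$, for molar fractions $c_\alpha$ and fluxes $J_\alpha$ with $\alpha=1,\dots,n$, it is the system
\begin{equation}\label{MS}
\p_tc_\alpha+\div J_\alpha=0,\qquad
\nabla c_\alpha=-\sum_{\beta\ne\alpha}\frac{c_\beta J_\alpha-c_\alpha J_\beta}{D_{\alpha\beta}},\qquad
\sum_{\alpha=1}^nc_\alpha=1,\qquad\sum_{\alpha=1}^nJ_\alpha=0 .
\end{equation}
The constants $D_{\alpha\beta}$ are the binary diffusivities. The second equation is a balance of forces, in which the gradient of a partial pressure is compensated by friction against the other species. For $n=2$ the system reduces to the heat equation. For $n\ge3$ it is a nonlinear cross-diffusion system whose diffusion matrix is only defined implicitly. Local well-posedness, global existence of weak solutions and weak--strong uniqueness were established in \cite{Bo11}, \cite{JS13} and \cite{HJT22}, respectively.

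The force balance has a direct microscopic counterpart. Split the labels $\{1,\dots,N\}$ into sets $I_1,\dots,I_n$ of sizes $N_1,\dots,N_n$, and let $\alpha_i$ be the species of particle $i$. We consider the Langevin system
\begin{equation}\label{SDE}
\begin{aligned}
{\rm d}X_i&=V_i\d t,\\
m_{\alpha_i}\d V_i&=-\kappa V_i\d t-\sum_{j\ne i}w_{ij}(V_i-V_j)\d t+\sqrt{2\kappa}\d B_i+\sum_{j\ne i}\sqrt{2w_{ij}}\d B_{ij},
\end{aligned}
\end{equation}
with friction coefficients
\[
w_{ij}=\frac{\gamma_{\alpha_i\alpha_j}}{N}\chi^\eps(X_i-X_j).
\]
Here and below, $k^\eps(x)=\eps^{-d}\sum_{z\in\Z^d}k((x+z)/\eps)$ for a function $k$ on $\R^d$. The pair terms conserve momentum and are an isotropic version of the forces of dissipative particle dynamics \cite{HK92,EW95}. The terms containing $\kappa$ describe a background at rest, as in the dusty gas model \cite{MM83}. There are no conservative forces, and no gradient of a density appears in \eqref{SDE}. A typical particle interacts with a number of others of order
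\[
\nu:=N\eps^d .
\]
The regime $\eps\to0$, $\nu\to\infty$ is the moderate regime of Oelschl\"ager \cite{Oe85}.

In this paper we derive \eqref{MS} from \eqref{SDE} for all $d$, $n$ and $D_{\alpha\beta}$, in the whole moderate regime. To the best of our knowledge, this is the first derivation of the general Maxwell--Stefan system from a particle system in more than one space dimension.

System \eqref{MS} has so far mostly been derived from other continuum models. It is the formal diffusion limit of the multi-species Boltzmann equation \cite{BGS15}, justified near equilibrium in \cite{BB21}, and it arises in high-friction expansions of Euler flows \cite{HJT19}. At the particle level, Seo \cite{Se18} obtained a Maxwell--Stefan equation from two types of locally interacting Brownian motions in one dimension. Coloured exclusion processes lead to a related system, which involves a non-explicit self-diffusion coefficient \cite{Qu92}. Moderately interacting particles have been used to derive cross-diffusion systems of population dynamics \cite{Oe89,CDJ19,CDHJ21}. In those models the drift or the diffusion coefficient of a particle is an explicit function of the mollified densities, and $\eps$ has to be much larger than $N^{-1/d}$.

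Two difficulties are specific to \eqref{SDE}. First, the velocities diverge in the small-mass limit and the fluxes converge only weakly, so their products with densities at scale $\eps$ require strong compactness. Second, the friction is quadratic in the local density $\rho$, whereas entropy only controls $\rho\log\rho$. Dense clusters must therefore be cut off, and differentiating a cut-off costs a factor $\eps^{-1}$. We deal with both difficulties by means of test fields which contain a cut-off but whose divergence does not contain this factor.

We now give the precise setting. Write $X=(X_i)_i$ and $V=(V_i)_i$, let $M$ be the diagonal matrix of the masses, and set $m=\max_\alpha m_\alpha$. The law of $(X(t),V(t))$ is denoted by $F_t$. The equilibrium $G$ is the probability measure on $\T^{dN}\times\R^{dN}$ with density proportional to $e^{-V\cdot MV/2}$. We assume:
\begin{itemize}
\item[(H1)] $D_{\alpha\beta}=D_{\beta\alpha}>0$ and $\gamma_{\alpha\beta}=D_{\alpha\beta}^{-1}-\kappa$ for $\alpha\ne\beta$, where $0<\kappa\le\min_{\alpha\neq\beta}D_{\alpha\beta}^{-1}$ is fixed, and the constants $\gamma_{\alpha\alpha}\ge0$ are arbitrary;
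\item[(H2)] $\chi$ is an even probability density supported in the unit ball, $\sqrt\chi$ is smooth, and $0<\eps<1/4$;
\item[(H3)] $(B_i)_i$ and $(B_{ij})_{i<j}$ are independent $d$-dimensional Brownian motions, independent of the initial data, and $B_{ji}=-B_{ij}$;
\item[(H4)] the relative entropy $H_0:=H(F_0|G)$ is at most $C_0N$.
\end{itemize}
The coefficients of \eqref{SDE} are smooth and grow linearly, so there is a unique global strong solution. The empirical measures
\[
\mu_\alpha^N(t)=\frac1N\sum_{i\in I_\alpha}\delta_{X_i(t)}
\]
take values in the space $\cM$ of nonnegative measures on $\T^d$ of mass at most one, equipped with the weak topology.

\begin{definition}\label{weak}
A weak solution of \eqref{MS} on $[0,T]$ is a family of nonnegative functions $c_\alpha\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for which there are fluxes $J_\alpha=c_\alpha u_\alpha$, with $\int_0^T\!\int c_\alpha|u_\alpha|^2<\infty$, such that \eqref{MS} holds in the sense of distributions.
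\end{definition}

Our first result is global in time. It needs neither regularity nor positivity of the data, and the particles need not be independent initially.

\begin{theorem}[Convergence to weak solutions]\label{thm:weak}
Assume (H1)--(H4) and that, as $N\to\infty$,
\begin{equation}\label{regime}
\eps\to0,\qquad N\eps^d\to\infty,\qquad m/\eps^2\to0 .
\end{equation}
Suppose that $\mu^N_\alpha(0)\to c_\alpha^0\d x$ in probability, where the functions $c^0_\alpha\ge0$ satisfy $\sum_\alpha c_\alpha^0=1$. Then, for every $T>0$, the laws of $(\mu_\alpha^N)_\alpha$ are tight in $C([0,T];\cM^n)$, and each limit point is concentrated on weak solutions of \eqref{MS} with initial datum $c^0$. If \eqref{MS} has a smooth positive solution on $[0,T]$ with this datum, the whole sequence converges to it in probability.
\end{theorem}

For a smooth positive solution $c$, set $p_\alpha=\int c_\alpha$ and
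\[
\bar f_\alpha(t,x,v)=\frac{c_\alpha(t,x)}{p_\alpha}\Big(\frac{m_\alpha}{2\pi}\Big)^{d/2}e^{-m_\alpha|v|^2/2},\qquad
\bar F_t=\bigotimes_{i=1}^N\bar f_{\alpha_i}(t).
\]
For $\mathbf K=(K_1,\dots,K_n)$, let $F_t^{(\mathbf K)}$ be the joint law of the first $K_\alpha$ particles of each species.

\begin{theorem}[Propagation of chaos]\label{thm:rate}
Assume (H1)--(H4), and let $c$ be a smooth solution of \eqref{MS} with $c_\alpha>0$ on $[0,T]\times\T^d$. Suppose that $|N_\alpha-p_\alpha N|\le1\le p_\alpha N$ for all $\alpha$, that $N\eps^d\ge1$ and that $m\le\eps^2$. Then
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\frac{H(F_t|\bar F_t)}N\le C\Big(\frac{H(F_0|\bar F_0)}N+\eps^4+\frac m{\eps^2}+\frac1{N\eps^d}\Big),
\end{equation}
with $C$ independent of $N$, $\eps$ and the masses. In particular, if $F_0=\bar F_0$, $\eps=N^{-1/(d+4)}$ and $m\le\eps^6$, then for each fixed $\mathbf K$
\begin{equation}\label{L1rate}
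\sup_{t\in[0,T]}\Big\|F_t^{(\mathbf K)}-\bigotimes_{\alpha=1}^n\bar f_\alpha(t)^{\otimes K_\alpha}\Big\|_{L^1}\le C(\mathbf K)\,N^{-2/(d+4)} .
\end{equation}
\end{theorem}

The last result shows that the condition $N\eps^d\to\infty$ cannot be relaxed.

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume (H1)--(H3) with $d\ge2$, $n=2$, $\gamma_{12}>0$ and $N_1=N_2$. Suppose that $N\eps^d\to\nu_*\in(0,\infty)$ and $m/\eps^2\to0$. For every $T>0$ there is a smooth positive solution $c$ of \eqref{MS} such that, for $F_0=\bar F_0$, no subsequence of $(\mu_1^N,\mu_2^N)$ converges to $c$ in probability in $C([0,T];\cM^2)$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[i)] The background friction enforces $\sum_\alpha J_\alpha=0$. It can be chosen as small as one likes, and the limit does not depend on it. Indeed, under the two constraints in \eqref{MS}, the force balance is equivalent to
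\begin{equation}\label{dusty}
\nabla c_\alpha=-\kappa J_\alpha-\sum_\beta\gamma_{\alpha\beta}(c_\beta J_\alpha-c_\alpha J_\beta).
\end{equation}
This rewriting is known from the analysis of \eqref{MS}; see for instance \cite{CEM24}.
\item[ii)] The condition $m\ll\eps^2$ says that a particle forgets its velocity before it crosses the interaction range. The mass ratios are unrestricted. We do not treat $m\gg\eps^2$, nor the case $\kappa=0$.
\item[iii)] Theorem \ref{thm:sharp} holds however large $\nu_*$ is. It does not identify the limit in that regime.
\end{itemize}
\end{remark}

The proof of Theorem \ref{thm:weak} follows the general plan of the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV88}, which was applied to Langevin particles in \cite{OV91}. Here a single translation estimate takes the place of the one-block and two-block estimates. Theorem \ref{thm:rate} is a relative entropy estimate in the spirit of \cite{Ya91,JW18}. The passage from \eqref{rate} to multi-index marginals is done as in \cite{CGH25}.

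Section \ref{sec:strategy} introduces the tools and states the intermediate results. Section \ref{sec:balance} proves the microscopic force balance. Theorems \ref{thm:weak}, \ref{thm:rate} and \ref{thm:sharp} are proved in Sections \ref{sec:weak}, \ref{sec:rate} and \ref{sec:sharp}. The appendix contains the proofs of two probabilistic lemmas and of weak--strong uniqueness.

\section{Strategy of the proofs}\label{sec:strategy}

Throughout the paper $\nu$ is bounded below by a positive constant. Constants $C$ may depend on this bound, on $T$, on the data in (H1)--(H4) and on fixed smooth functions. They never depend on $N$, $\eps$ or the masses. On $\T^d$, the distance from $x$ to the origin is written $|x|$.

\begin{definition}[Relative entropy]
For probability measures $P$ and $Q$ we set $H(P|Q)=\int\log\frac{{\rm d}P}{{\rm d}Q}\d P$ if $P\ll Q$, and $H(P|Q)=\infty$ otherwise.
\end{definition}

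We repeatedly use the entropy inequality
\begin{equation}\label{entineq}
\int\psi\d P\le H(P|Q)+\log\int e^\psi\d Q,
\end{equation}
and the fact that $H(P|Q)$ is the smallest constant for which it holds for all bounded $\psi$.

\medskip\noindent\textbf{Currents.} The velocity equation is $M\d V=-\Gamma(X)V\d t+{\rm d}\mathcal N$, where $\mathcal N$ is a martingale with bracket $2\Gamma\d t$ and
\[
(\Gamma\xi)_i=\kappa\xi_i+\sum_jw_{ij}(\xi_i-\xi_j),\qquad
\xi\cdot\Gamma\xi=\kappa|\xi|^2+\frac12\sum_{i,j}w_{ij}|\xi_i-\xi_j|^2 .
\]
We write $\|g\|_*^2=g\cdot\Gamma^{-1}g$, so that $\|g\|_*^2\le|g|^2/\kappa$. A field $g(t,X,V)\in\R^{dN}$ is called \emph{admissible} if it is smooth and affine in $V$. For such a field we define
\[
\J g=V\cdot g-\sum_im_{\alpha_i}^{-1}\div_{V_i}g_i .
\]
If $g$ does not depend on $V$, then $\J g=V\cdot g$. The next lemma bounds time integrals of $\J g$ uniformly in the masses. We denote by $\P_G$ and $\E_G$ the law and the expectation of the process started from $G$.

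\begin{lemma}[Time reversal]\label{lem:rev}
For admissible $g$ and $t\le T$,
\begin{gather}
\E_G\exp\int_0^t\big(\J g-\|g\|_*^2\big)\d s\le1,\label{expbound}\\
H(F_t|G)+\E\int_0^t\big(2\J g-\|g\|_*^2\big)\d s\le H_0 .\label{EDI}
\end{gather}
\end{lemma}

The proof, given in Section \ref{app:rev}, uses the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}. The law of the whole trajectory has relative entropy $H_0$ with respect to $\P_G$. Hence \eqref{entineq} and \eqref{expbound} give, for admissible $g^1,\dots,g^K$,
\begin{equation}\label{maxbound}
\E\max_{k\le K}\int_0^T\big(\J g^k-\|g^k\|_*^2\big)\d t\le H_0+\log K .
\end{equation}
Applying this to $\pm sg$ and optimising in $s>0$, we find
\begin{equation}\label{current}
\E\Big|\int_0^T\J g\d t\Big|\le C\sqrt N\Big(\E\int_0^T\|g\|_*^2\d t\Big)^{1/2}.
\end{equation}
Since $G$ is invariant, we also have $H(F_t|G)\le H_0$. Then \eqref{entineq} with $\psi=V\cdot MV/4$ yields
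\begin{equation}\label{kinetic}
\E|MV(t)|^2\le m\,\E[V(t)\cdot MV(t)]\le CmN .
\end{equation}

\medskip\noindent\textbf{Local densities.} Let $\omega$ be the probability density on $\R^d$ proportional to $e^{-\sqrt{1+|y|^2}}$. It satisfies
\begin{equation}\label{omega}
\eps|\nabla\omega^\eps|\le\omega^\eps,\qquad
\int_{|x|>r\eps}\omega^\eps\le Ce^{-3r/4},\qquad
\omega^\eps(x)+\omega^\eps*\omega^\eps(x)\le C\eps^{-d}e^{-|x|/(2\eps)},
\end{equation}
and $\eps^{l}|\nabla^l\chi^\eps|\le C_l\,\omega^\eps$ for all $l\ge0$. Define
\[
\omega_j(x)=\omega^\eps(x-X_j),\qquad\rho(x)=\frac1N\sum_j\omega_j(x),\qquad\rho_i=\rho(X_i).
\]
Because of the exponential tail of $\omega$, the function $\rho$ varies slowly at scale $\eps$. We have
\begin{equation}\label{rho}
\rho(y)\le e^{|x-y|/\eps}\rho(x),\qquad\sum_jw_{ij}\le C\rho_i,\qquad
\frac{\#\{i:\rho_i>\ell\}}N\le C\int\rho\,\one_{\rho>\ell/e}\d x .
\end{equation}
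For the last bound, observe that $\rho_i>\ell$ implies $\rho>\ell/e$ on the ball $B(X_i,\eps)$, and that this ball carries a fixed fraction of the mass of $\omega_i$.

\begin{lemma}[Law of large numbers]\label{lem:LLN}
Let $\bar F$ be a law, with expectation $\bar\E$, under which the positions $X_j$ are independent with densities bounded by $A$. Let $\E$ be the expectation under a law $F$, and let $\cH=H(F|\bar F)$. The following bounds hold with constants depending on $A$.
\begin{itemize}
\item[(a)] For all $\ell$ larger than some constant,
\[
\E\int\rho\,\one_{\rho>\ell}\d x\le\frac C{\log\ell}\Big(\frac{\cH}N+e^{-\nu\ell/4}\Big).
\]
\item[(b)] Let $\nu\ge1$ and $h(y)=\min(|y|,|y|^2)$. If $|K_j(x,y)|\le A\,\omega^\eps(x-y)$ and
$Y(x)=\frac1N\sum_j\big(K_j(x,X_j)-\bar\E K_j(x,X_j)\big)$, then
\[
\E\int h(Y(x))\d x\le C\Big(\frac{\cH}N+\frac1\nu\Big).
\]
\end{itemize}
\end{lemma}

This lemma is proved in Section \ref{app:LLN}.

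\medskip\noindent\textbf{Test fields.} Let $(\be_\alpha)$ be the canonical basis of $\R^n$. We gather the mollified densities in the vector
\[
U(x)=\frac1N\sum_jk_j(x)\in\R_+^{2n},\qquad
k_j(x)=\big(\omega^\eps(x-X_j)\be_{\alpha_j},\ \chi^\eps(x-X_j)\be_{\alpha_j}\big).
\]
Then $|k_j|+\eps|\nabla k_j|\le C\omega_j$ and $C^{-1}\rho\le|U|\le C\rho$. For $\Lambda\in C_c^\infty(\R^{2n})$ and a vector field $\vphi$ on $\T^d$, we define $b=b[\Lambda,\vphi]\in\R^{dN}$ by
\begin{equation}\label{field}
b_j=\int_{\T^d}\vphi(x)\,\Delta_j\Lambda(x)\d x,\qquad
\Delta_j\Lambda(x)=N\Big[\Lambda\big(U(x)\big)-\Lambda\Big(U(x)-\frac{k_j(x)}N\Big)\Big].
\end{equation}
Thus $\Delta_j\Lambda$ measures the effect of removing particle $j$. The subtracted term does not depend on $X_j$, so it does not contribute to $\div b=\sum_j\div_{X_j}b_j$. We write $Db$ for the Jacobian matrix in $X$ and $\|Db\|$ for its operator norm.

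\begin{lemma}[Test fields]\label{lem:field}
Let $\Lambda\in C_c^\infty(\R^{2n})$. Suppose that either
\begin{itemize}
\item[(I)] $\vphi=\vphi(t,x)$ is a fixed smooth vector field, or
\item[(II)] $\vphi(x)=\sigma\Lambda(U(x+z))$ for some $z\in\T^d$ and some unit vector $\sigma\in\R^d$.
\end{itemize}
Then $b=b[\Lambda,\vphi]$ satisfies, uniformly in $X$, $z$ and $\sigma$,
\begin{equation}\label{fieldbounds}
|b_j|+|\p_tb_j|\le C(1+\rho_j)^{-3/4},\qquad b\cdot\Gamma b\le CN,\qquad\|Db\|\le C/\eps .
\end{equation}
Moreover,
\begin{equation}\label{divb}
\frac1N\div b=\int\Lambda(U)\div\vphi\d x+r,
\end{equation}
where $r=0$ in case (I) and $|r|\le C(\nu\eps)^{-1}e^{-|z|/(2\eps)}$ in case (II).
\end{lemma}

Testing Newton's law against such fields gives the microscopic form of \eqref{dusty}.

\begin{proposition}[Force balance]\label{prop:balance}
Assume (H1)--(H4). Let $b(t,X)$ be a smooth field such that
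\begin{equation}\label{hypb}
\max_j\big(|b_j|+|\p_tb_j|\big)+\frac{b\cdot\Gamma b}N+\eps\|Db\|\le C_1 .
\end{equation}
Then, with $C$ depending on $C_1$,
\[
\frac1N\E\Big|\int_0^T(V\cdot\Gamma b-\div b)\d t\Big|\le C\Big(\frac{\sqrt m}\eps+\frac1{\sqrt N}\Big),\qquad
\frac1N\E\Big|\int_0^T\div b\d t\Big|\le C\Big(1+\frac{\sqrt m}\eps\Big).
\]
\end{proposition}

Fields of type (II) allow us to compare the scale $\eps$ with a macroscopic scale $\delta\in(0,1/4)$. Set $c^\delta=(\chi^\delta*\mu^N_\alpha)_\alpha$ and $U^\delta=(c^\delta,c^\delta)$.

\begin{proposition}[Strong compactness]\label{prop:compact}
Under (H1)--(H4) and \eqref{regime},
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\E\int_0^T\!\!\int|U-U^\delta|\d x\d t=0 .
\]
\end{proposition}

This in turn identifies the friction acting on fields of type (I). Given $\Lambda$ and $\vphi$, put
\begin{equation}\label{Adef}
\lambda(c)=\Lambda(c,c),\qquad
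A_\alpha(t,x,c)=\vphi(t,x)\Big[\kappa\,\p_\alpha\lambda(c)+\sum_\beta\gamma_{\alpha\beta}c_\beta\big(\p_\alpha\lambda(c)-\p_\beta\lambda(c)\big)\Big].
\end{equation}
Every $\lambda\in C_c^\infty(\R^n)$ arises in this way, and $A_\alpha$ is bounded.

\begin{proposition}[Replacement of the friction]\label{prop:replace}
Assume (H1)--(H4) and \eqref{regime}. Let $b=b[\Lambda,\vphi]$ be of type (I), and let $A_i^\delta=A_{\alpha_i}(t,X_i,c^\delta(X_i))$. Then
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\E\int_0^T\|\Gamma b-A^\delta\|_*^2\d t=0 .
\]
\end{proposition}

These three propositions yield a renormalised form of \eqref{dusty} in the limit, from which Theorem \ref{thm:weak} follows. For Theorem \ref{thm:rate} we insert into \eqref{EDI} a field built from the velocities of the smooth solution. For Theorem \ref{thm:sharp} we add a divergence-free field which lets isolated pairs move around each other. It shows that the particles dissipate more entropy than \eqref{MS} allows.

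\section{Proof of the force balance}\label{sec:balance}

\begin{proof}[Proof of Lemma \ref{lem:field}]
We have
\begin{equation}\label{taylor}
\Delta_j\Lambda(x)=\int_0^1\nabla\Lambda\Big(U(x)-s\frac{k_j(x)}N\Big)\cdot k_j(x)\d s .
\end{equation}
Since $|k_j|/N\le C/\nu$, there is a constant $\ell$ such that the segment in \eqref{taylor} avoids the support of $\Lambda$ whenever $\rho(x)>\ell$. Hence
\begin{equation}\label{Djbound}
|\Delta_j\Lambda|\le C\omega_j\one_{\rho\le\ell}.
\end{equation}
By \eqref{rho}, the inequality $\rho(x)\le\ell$ forces $|x-X_j|\ge\eps\log(\rho_j/\ell)$. The tail bound in \eqref{omega} now gives the first estimate in \eqref{fieldbounds}. The second follows from it, because $b\cdot\Gamma b\le C\sum_j(1+\rho_j)|b_j|^2$.

We turn to the Jacobian. For $l\ne j$,
\[
\nabla_{X_l}\Delta_j\Lambda=N\big[\nabla\Lambda(U)-\nabla\Lambda(U-k_j/N)\big]\nabla_{X_l}U,
\]
and therefore $|\nabla_{X_l}\Delta_j\Lambda|\le C(N\eps)^{-1}\omega_j\,\omega_l\,\one_{\rho\le\ell}$. Since $U-k_j/N$ does not depend on $X_j$, we have
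\begin{equation}\label{diag}
\nabla_{X_j}\Delta_j\Lambda=N\nabla_{X_j}\Lambda(U),
\end{equation}
which is bounded by $C\omega_j/\eps$. In case (II) we also have
\begin{equation}\label{dphi}
|\nabla_{X_l}\vphi(x)|\le\frac C{N\eps}\,\omega_l(x+z)\,\one_{\rho(x+z)\le\ell}.
\end{equation}
Altogether,
\[
|\nabla_{X_l}b_j|\le\frac C\eps\Big[\one_{l=j}+\frac1N\int\omega_j(x)\one_{\rho(x)\le\ell}\Big(\omega_l(x)+\omega_l(x+z)\one_{\rho(x+z)\le\ell}\Big)\d x\Big].
\]
The sum of the bracket over $l$ is at most $1+2\ell$, and so is its sum over $j$. Schur's test gives $\|Db\|\le C/\eps$.

Finally, $U(x)$ depends only on the differences $x-X_j$. Hence \eqref{diag} implies
\[
\sum_j\nabla_{X_j}\Delta_j\Lambda(x)=-N\nabla_x\big[\Lambda(U(x))\big].
\]
An integration by parts in $x$ gives \eqref{divb} with
\[
r=\frac1N\sum_j\int\big(\div_{X_j}\vphi(x)\big)\,\Delta_j\Lambda(x)\d x .
\]
This term vanishes in case (I). In case (II), \eqref{Djbound} and \eqref{dphi} give $|r|\le C(N\eps)^{-1}\omega^\eps*\omega^\eps(z)$, and we conclude by \eqref{omega}.
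\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balance}]
The field $g_b:=\nabla_X(MV\cdot b)=(Db)^{\mathsf T}MV$ is admissible, and the definition of $\J$ gives $V\cdot g_b=\J g_b+\div b$. It\^o's formula therefore reads
\begin{equation}\label{ito}
{\rm d}(MV\cdot b)=\big(MV\cdot\p_tb+\J g_b+\div b-V\cdot\Gamma b\big)\d t+b\cdot{\rm d}\mathcal N .
\end{equation}
We integrate over $[0,T]$. By \eqref{kinetic}, the boundary terms and the term containing $\p_tb$ are bounded in $L^1(\P)$ by $C\sqrt m\,N$. The martingale has variance $2\E\int_0^Tb\cdot\Gamma b\d t\le CN$. Moreover,
\begin{equation}\label{gb}
\E\|g_b\|_*^2\le C\eps^{-2}\,\E|MV|^2\le CNm/\eps^2,
\end{equation}
so \eqref{current} gives $\E|\int_0^T\J g_b\d t|\le CN\sqrt m/\eps$. This proves the first estimate.

The second estimate follows from the first and from \eqref{current} with $g=\Gamma b$, because $\|\Gamma b\|_*^2=b\cdot\Gamma b\le CN$.
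\end{proof}

We shall twice need to separate the dense regions in $\Gamma b$. For $R\ge1$ and a field $b$ with bounded components, write $\Gamma b=g'+g''$, where
\[
g_i''=\sum_jw_{ij}\one_{\max(\rho_i,\rho_j)>R}\,(b_i-b_j).
\]
If $w_{ij}\ne0$, then $\rho_j/\rho_i\in[e^{-1},e]$. It follows that
\begin{equation}\label{gprime}
|g_i'|\le CR,\qquad g_i'=(\Gamma b)_i\ \text{ if }\rho_i\le R/e,\qquad g_i'=\kappa b_i\ \text{ if }\rho_i>R .
\end{equation}
For every $\xi\in\R^{dN}$ we have
\[
\xi\cdot g''=\frac12\sum_{i,j}w_{ij}\one_{\max(\rho_i,\rho_j)>R}\,(\xi_i-\xi_j)\cdot(b_i-b_j).
\]
We apply the Cauchy--Schwarz inequality and take the supremum over $\xi\cdot\Gamma\xi\le1$. This gives
\begin{equation}\label{gsecond}
\|g''\|_*^2\le C\sum_{i:\,\rho_i>R/e}\rho_i|b_i|^2 .
\end{equation}

\section{Convergence to weak solutions}\label{sec:weak}

In this section we assume (H1)--(H4) and \eqref{regime}. Lemma \ref{lem:LLN}(a) with $\bar F=G$, together with \eqref{rho}, shows that for large $\ell$ and all $t$
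\begin{equation}\label{UI}
\E\int\rho\,\one_{\rho>\ell}\d x+\frac1N\E\,\#\{i:\rho_i>\ell\}\le\frac C{\log\ell}.
\end{equation}

\subsection{Strong compactness}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Fix $\Lambda\in C_c^\infty(\R^{2n})$. Let $\Phi(x)=\Lambda(U(x))$ and $S(z)=\int\Phi(x)\Phi(x+z)\d x$. If $b$ is the field of type (II) associated with $z$ and $\sigma$, then \eqref{divb} says that
\[
\sigma\cdot\nabla S(z)=\frac1N\div b-r .
\]
By Lemma \ref{lem:field} and Proposition \ref{prop:balance},
\[
\E\Big|\int_0^T\sigma\cdot\nabla S(z)\d t\Big|\le C+\frac C{\nu\eps}e^{-|z|/(2\eps)} .
\]
We integrate along the segment from $0$ to $z$ and use the identity $\|\Phi(\cdot+z)-\Phi\|_{L^2}^2=2(S(0)-S(z))$. The result is the translation estimate
\begin{equation}\label{translation}
\E\int_0^T\|\Phi(\cdot+z)-\Phi\|_{L^2}^2\d t\le C(\Lambda)\Big(|z|+\frac1\nu\Big),\qquad|z|\le\frac14 .
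\end{equation}

Now take $\Lambda(U)=U_p\,\theta(U/\ell)$, where $1\le p\le2n$ and $\theta\in C_c^\infty(\R^{2n};[0,1])$ equals one on the unit ball. Then $|U_p-\Phi|\le C\rho\one_{C\rho>\ell}$. Combining \eqref{UI} and \eqref{translation}, we get
\[
\E\int_0^T\!\!\int|U-\chi^\delta*U|\d x\d t\le\frac C{\log\ell}+C(\ell)\Big(\delta+\frac1\nu\Big)^{1/2}.
\]
Finally, $\chi^\delta*U=(\omega^\eps*c^\delta,\chi^\eps*c^\delta)$ differs from $U^\delta$ by at most $C\eps\delta^{-d-1}$. We let $N\to\infty$, then $\delta\to0$, and then $\ell\to\infty$.
\end{proof}

\subsection{Replacement of the friction}

\begin{proof}[Proof of Proposition \ref{prop:replace}]
Fix a large $R$, a radius $r\ge2$ and $\eta\in(0,1)$, and split $\Gamma b=g'+g''$ as in Section \ref{sec:balance}. By \eqref{fieldbounds} and \eqref{gsecond}, we have $\|g''\|_*^2\le CNR^{-1/2}$. It remains to estimate $\sum_i|g_i'-A_i^\delta|^2$. We distinguish three kinds of particles.

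\smallskip\noindent\emph{Dense particles.} These are the particles with $\rho_i>R$. For them $|g_i'-A_i^\delta|\le C$ by \eqref{gprime}, and their expected number is at most $CN/\log R$ by \eqref{UI}.

\smallskip\noindent\emph{Good particles.} These are the particles with $\rho_i\le R$ and
\[
|U(x)-U^\delta(X_i)|\le\eta\qquad\text{for all }x\in B(X_i,r\eps).
\]
Let $i$ be good and let $|X_j-X_i|\le\eps$. On $B(X_i,r\eps)$ we may replace the argument of $\nabla\Lambda$ in \eqref{taylor} by $U^\delta(X_i)$, and $\vphi(t,x)$ by $\vphi(t,X_i)$. Outside this ball we use the tail bound in \eqref{omega}. Since $\int k_j=(\be_{\alpha_j},\be_{\alpha_j})$, we obtain
\[
b_j=\vphi(t,X_i)\,\p_{\alpha_j}\lambda(c^\delta(X_i))+O(\eta'),\qquad\eta':=\eta+\nu^{-1}+r\eps+e^{-r/2}.
\]
In addition,
\[
\sum_{j\in I_\beta}w_{ij}=\gamma_{\alpha_i\beta}\,\chi^\eps*\mu_\beta^N(X_i)=\gamma_{\alpha_i\beta}\,c_\beta^\delta(X_i)+O(\eta).
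\]
If $c^\delta(X_i)$ lies in the support of $\lambda$, then $\rho_i\le C\le R/e$. In this case $g_i'=(\Gamma b)_i=A_i^\delta+O(R\eta')$. Otherwise $A_i^\delta=0$ and $b_j=O(\eta')$ for all the indices $j$ above, so that $g_i'=O(R\eta')$. In both cases $|g_i'-A_i^\delta|\le CR\eta'$.

\smallskip\noindent\emph{Remaining particles.} For these, $|g_i'-A_i^\delta|\le CR$, and we need to count them. On $B(X_i,(r+1)\eps)$ we have $\rho\le R':=Re^{r+1}$ and hence $|\nabla U|\le CR'/\eps$. On the same ball $U^\delta$ oscillates by at most $Cr\eps\delta^{-d-1}$. Since $i$ is not good, for large $N$ this ball contains a ball of radius $\eps\eta/(CR')$ on which $|U-U^\delta|>\eta/2$. Therefore
\[
1\le C(R,r,\eta)\int\omega_i\,|U-U^\delta|\,\one_{\rho\le R'}\d x .
\]
Summing over $i$, we see that there are at most $C(R,r,\eta)N\int|U-U^\delta|\d x$ such particles.

\smallskip
Adding up these contributions, we find for large $N$
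\[
\frac1N\E\int_0^T\|\Gamma b-A^\delta\|_*^2\d t\le\frac C{\log R}+C(R\eta')^2+C(R,r,\eta)\,\E\int_0^T\!\!\int|U-U^\delta|\d x\d t .
\]
We let $N\to\infty$ and $\delta\to0$, using Proposition \ref{prop:compact}. We then let $\eta\to0$ and $r\to\infty$, and finally $R\to\infty$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:weak}]\

\textbf{Step 1. Tightness.} Define the integrated currents
\[
W_\alpha^N(t)=\frac1N\sum_{i\in I_\alpha}\int_0^tV_i\,\delta_{X_i}\d s,\qquad\text{so that}\qquad\mu_\alpha^N(t)=\mu_\alpha^N(0)-\div W_\alpha^N(t).
\]
Let $Y_t=\langle W_\alpha^N(t),\phi\rangle$, where $\phi$ is a smooth vector field with $|\phi|\le1$. By \eqref{expbound} and stationarity,
\[
\E_G\,e^{aN(Y_t-Y_s)}\le e^{a^2N|t-s|/\kappa}\qquad\text{for all }a\in\R .
\]
Thus $\sqrt N\,Y$ has sub-Gaussian increments of size $|t-s|^{1/2}$. By the Garsia--Rodemich--Rumsey inequality \cite{GRR70}, the H\"older seminorm of $Y$ satisfies $\E_G\exp(N[Y]_{1/4}^2/C)\le C$. Then \eqref{entineq} and (H4) give $\E[Y]_{1/4}^2\le C$.

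Summing over a Fourier basis, we find that $W_\alpha^N$ is bounded in $L^2(\P;C^{1/4}([0,T];H^{-d}))$. Hence $(\mu_\alpha^N,W_\alpha^N)_\alpha$ is tight in $C([0,T];\cM\times H^{-d-1})^n$.

Let $(\mu_\alpha,W_\alpha)_\alpha$ be the limit in law of a subsequence. For smooth $\psi$ on $[0,T]\times\T^d$, set
\[
\langle J_\alpha,\psi\rangle=\langle W_\alpha(T),\psi(T)\rangle-\int_0^T\langle W_\alpha,\p_t\psi\rangle\d t,
\]
and define $J_\alpha^N$ from $W_\alpha^N$ in the same way. Then $\p_t\mu_\alpha+\div J_\alpha=0$ and $\mu_\alpha(0)=c_\alpha^0\d x$. By Proposition \ref{prop:compact}, the family $\chi^\delta*\mu_\alpha$ is Cauchy in $L^1(\P\otimes{\rm d}t\otimes{\rm d}x)$ as $\delta\to0$. Its limit $c_\alpha$ is the density of $\mu_\alpha$.

\textbf{Step 2. A variational inequality.} For smooth vector fields $\vphi,\psi_1,\dots,\psi_n$ and $\lambda\in C_c^\infty(\R^n)$, with $A_\alpha$ as in \eqref{Adef}, set
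\[
\Xi(\vphi,\lambda,\psi)=\int_0^T\!\!\int\lambda(c)\div\vphi\d x\d t-\sum_\alpha\langle J_\alpha,\psi_\alpha\rangle-\frac2\kappa\sum_\alpha\int_0^T\!\!\int|A_\alpha(t,x,c)-\psi_\alpha|^2\d\mu_\alpha\d t .
\]
Let $\Xi^N_\delta$ be the same expression with $(c,\mu,J)$ replaced by $(c^\delta,\mu^N,J^N)$. For fixed $\delta$, it is a continuous function of $(\mu^N,W^N)$.

Take $b=b[\Lambda,\vphi]$ and $g_i=(\Gamma b)_i-\psi_{\alpha_i}(t,X_i)$. We have
\[
\|g\|_*^2\le2\|\Gamma b-A^\delta\|_*^2+\frac2\kappa\sum_i|A_i^\delta-\psi_{\alpha_i}(t,X_i)|^2 .
\]
Together with \eqref{divb}, this gives
\[
\begin{aligned}
\Xi_\delta^N\le{}&\frac1N\int_0^T\big(\J g-\|g\|_*^2\big)\d t+\frac1N\Big|\int_0^T(V\cdot\Gamma b-\div b)\d t\Big|\\
&+C\int_0^T\!\!\int|U-U^\delta|\d x\d t+\frac2N\int_0^T\|\Gamma b-A^\delta\|_*^2\d t .
\end{aligned}
\]
By Propositions \ref{prop:balance}, \ref{prop:compact} and \ref{prop:replace}, the expectations of the last three terms vanish as $N\to\infty$ and then $\delta\to0$.

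Consider a finite family of triples $(\vphi,\lambda,\psi)$ which contains the zero triple, so that the maximum of $\Xi_\delta^N$ over the family is nonnegative. We apply \eqref{maxbound} and use Fatou's lemma, first as $N\to\infty$ and then as $\delta\to0$. This gives $\E\max\Xi\le C_0$. Since $\Xi$ is continuous in the test functions, its supremum is attained along a fixed countable family. Monotone convergence therefore shows that, almost surely,
\begin{equation}\label{supfinite}
Z:=\sup_{\vphi,\lambda,\psi}\Xi(\vphi,\lambda,\psi)<\infty .
\end{equation}

\textbf{Step 3. The renormalised force balance.} Fix a realisation for which \eqref{supfinite} holds. Taking $\vphi=0$, we see that $J_\alpha$ is a bounded linear form on $L^2(c_\alpha\d x\d t)$. Hence $J_\alpha=c_\alpha u_\alpha$ with $\int_0^T\!\int c_\alpha|u_\alpha|^2<\infty$, and in particular $J_\alpha\in L^1$.

We may now let $\psi_\alpha\to A_\alpha(t,x,c)$ in $L^2(c_\alpha\d x\d t)$, which gives
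\[
\int_0^T\!\!\int\Big(\lambda(c)\div\vphi-\sum_\alpha J_\alpha\cdot A_\alpha(t,x,c)\Big)\d x\d t\le Z .
\]
The left-hand side is linear in $\vphi$, so it must vanish. By the symmetry of $\gamma$, this means that
\begin{equation}\label{renorm}
\nabla[\lambda(c)]=-\sum_\alpha\p_\alpha\lambda(c)\Big(\kappa J_\alpha+\sum_\beta\gamma_{\alpha\beta}(c_\beta J_\alpha-c_\alpha J_\beta)\Big)
\end{equation}
in the sense of distributions, for every $\lambda\in C_c^\infty(\R^n)$. This is \eqref{dusty} in a renormalised form, similar to the one used for reaction--diffusion systems in \cite{Fi15}.

\textbf{Step 4. Removing the renormalisation.} Let $c_{\rm tot}=\sum_\alpha c_\alpha$ and $J_{\rm tot}=\sum_\alpha J_\alpha$. Choose $\theta\in C_c^\infty(\R)$ with $\theta(s)=s$ on $[0,1]$, and choose $\lambda$ such that $\lambda(c)=\ell\,\theta(c_{\rm tot}/\ell)$ on $\R_+^n$. The pair friction cancels in \eqref{renorm}, and we are left with
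\[
\nabla\big[\ell\,\theta(c_{\rm tot}/\ell)\big]=-\kappa\,\theta'(c_{\rm tot}/\ell)\,J_{\rm tot}.
\]
As $\ell\to\infty$, dominated convergence gives $\nabla c_{\rm tot}=-\kappa J_{\rm tot}$. Thus $c_{\rm tot}$ solves the heat equation on $\T^d$ with initial value $1$. It follows that $c_{\rm tot}=1$ and $J_{\rm tot}=0$.

We can therefore use in \eqref{renorm} a function $\lambda$ which equals $c_\alpha$ near $[0,1]^n$. This gives \eqref{dusty}, and hence \eqref{MS}. Since $0\le c_\alpha\le1$, both $J_\alpha$ and $\nabla c_\alpha$ belong to $L^2$. Consequently $c_\alpha\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$, and $c$ is a weak solution.

The last assertion of the theorem follows from weak--strong uniqueness, which is proved in Section \ref{app:unique}.
\end{proof}

\section{Distance between the particle system and a smooth solution}\label{sec:rate}

We first construct test fields which agree with prescribed velocities outside the dense regions. Let $C_2$ be a constant with $|U|\le C_2\rho$. For $1\le\alpha\le n$, fix $\Lambda_\alpha\in C_c^\infty(\R^{2n})$ such that $\Lambda_\alpha(U)=U_\alpha$ whenever $|U|\le3C_2$.

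\begin{lemma}\label{lem:cut}
Let $L\ge1$, and let $\vphi_1,\dots,\vphi_n$ be smooth vector fields with $|\vphi_\alpha|+|\nabla\vphi_\alpha|\le a$. Set
\[
b=\sum_\alpha b\big[L\Lambda_\alpha(\cdot/L),\vphi_\alpha\big],\qquad\bar b_j=\omega^\eps*\vphi_{\alpha_j}(X_j),\qquad q_j=\int\omega_j\one_{\rho>3L}\d x .
\]
Then, with $C$ independent of $L$ and $a$,
\[
|b_j|\le Ca\Big(1+\frac{\rho_j}L\Big)^{-3/4},\qquad|b_j-\bar b_j|\le Caq_j,\qquad|\div b-\div\bar b|\le Ca\sum_jq_j .
\]
Moreover, $\sum_jq_j=N\int\rho\one_{\rho>3L}\d x$, and $q_j\le e\,q_i$ whenever $w_{ij}\ne0$.
\end{lemma}

\begin{proof}
The function $\Lambda=L\Lambda_\alpha(\cdot/L)$ has gradient bounded uniformly in $L$, and it is supported in a ball of radius $CL$. So \eqref{Djbound} holds with $\ell=CL$ and a uniform constant. The first bound follows as in Lemma \ref{lem:field}.

Where $\rho\le3L$ we have $\Delta_j\Lambda=\one_{\alpha_j=\alpha}\,\omega_j$, which gives the second bound. For the third we use \eqref{divb}, the identity $\div\bar b=N\sum_\alpha\int U_\alpha\div\vphi_\alpha\d x$, and the estimate $|\Lambda(U)-U_\alpha|\le C\rho\one_{\rho>3L}$. The last two assertions follow from the definition of $\rho$ and from \eqref{omega}.
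\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $u_\alpha=J_\alpha/c_\alpha$ be the velocities of the smooth solution. By \eqref{dusty},
\begin{equation}\label{smoothbalance}
\kappa u_\alpha+\sum_\beta\gamma_{\alpha\beta}c_\beta(u_\alpha-u_\beta)=-\nabla\log c_\alpha .
\end{equation}
We take $b$, $\bar b$ and $q_j$ from Lemma \ref{lem:cut} with $L=1$ and $\vphi_\alpha=u_\alpha$, and we write $u_\alpha^\eps=\omega^\eps*u_\alpha$. Set
\[
\Psi(t,X)=\sum_i\log\frac{c_{\alpha_i}(t,X_i)}{p_{\alpha_i}},\qquad\cH(t)=H(F_t|\bar F_t)=H(F_t|G)-\E\Psi(t,X(t)).
\]
The function $\cH$ is bounded on $[0,T]$. In this proof, $\bar\E$ is the expectation under $\bar F_t$.

\textbf{Step 1. The relative entropy inequality.} Since ${\rm d}\Psi=(\p_t\Psi+\J\nabla\Psi)\d t$, inequality \eqref{EDI} shows that for every admissible $g$
\[
\cH(t)-\cH(0)\le\E\int_0^t\Big(\|g\|_*^2-\J(2g+\nabla\Psi)-\p_t\Psi\Big)\d s .
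\]
We choose
\[
2g=\Gamma b-\nabla\Psi-f,\qquad f=g_b+M\big(\p_tb+(Db)b\big),
\]
with $g_b$ as in Section \ref{sec:balance}. Since $\J(M(Db)b)=b\cdot g_b$, this choice gives
\begin{align*}
\|g\|_*^2&=\tfrac14\|\Gamma b+\nabla\Psi+f\|_*^2-b\cdot\nabla\Psi-b\cdot f,\\
-\J(2g+\nabla\Psi)&=\big(MV\cdot\p_tb+\J g_b-V\cdot\Gamma b\big)+b\cdot g_b .
\end{align*}
We rewrite the bracket in the second line using \eqref{ito}. By \eqref{fieldbounds} we have $|b\cdot(f-g_b)|\le CNm/\eps$, and by \eqref{gb} we have $\E\|f\|_*^2\le CNm/\eps^2$. Hence
\begin{equation}\label{relent}
\begin{aligned}
\cH(t)\le{}&\cH(0)+\E\big[MV\cdot b\big]_0^t+CN\frac m{\eps^2}\\
&+\E\int_0^t\Big(\|\Gamma b+\nabla\Psi\|_*^2-\big(\p_t\Psi+b\cdot\nabla\Psi+\div b\big)\Big)\d s .
\end{aligned}
\end{equation}
Under $\bar F_t$ the velocities are Gaussian and independent of the positions, so $\bar\E e^{\pm2MV\cdot b}\le e^{CmN}$. By \eqref{entineq}, at every time $t$,
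\begin{equation}\label{boundary}
|\E[MV\cdot b]|\le\tfrac12\cH(t)+CmN .
\end{equation}

\textbf{Step 2. Dense regions.} The assumptions on $N_\alpha$ give $\bar\E\rho\le2$. Therefore $\rho\one_{\rho>3}\le3h(\rho-\bar\E\rho)$. By \eqref{rho} and Lemma \ref{lem:LLN}(b),
\begin{equation}\label{dense}
\E\,\#\{i:\rho_i>3e\}+\E\sum_iq_i\le C\Big(\cH+\frac N\nu\Big).
\end{equation}

\textbf{Step 3. The transport term.} By the continuity equation,
\[
\p_t\Psi+\bar b\cdot\nabla\Psi+\div\bar b=\sum_i\tau_{\alpha_i}(t,X_i),\qquad\tau_\alpha=\frac{\div\big(c_\alpha(u_\alpha^\eps-u_\alpha)\big)}{c_\alpha}.
\]
We have $\int\tau_\alpha c_\alpha=0$, and $|\tau_\alpha|\le C\eps^2$ because $\omega$ is even. Hoeffding's lemma and \eqref{entineq} bound the expectation of the sum, in absolute value, by $\cH+CN\eps^4$. By Lemma \ref{lem:cut}, replacing $\bar b$ by $b$ costs at most $C\sum_iq_i$. Hence
\begin{equation}\label{transport}
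\big|\E[\p_t\Psi+b\cdot\nabla\Psi+\div b]\big|\le C\Big(\cH+N\eps^4+\frac N\nu\Big).
\end{equation}

\textbf{Step 4. The friction term.} Split $\Gamma b=g'+g''$ with $R=3e^2$. By \eqref{gprime}, \eqref{gsecond} and Lemma \ref{lem:cut},
\[
\|\Gamma b+\nabla\Psi\|_*^2\le C\,\#\{i:\rho_i>3e\}+C\sum_iq_i+C\sum_{i:\,\rho_i\le3e}\big|(\Gamma\bar b)_i+\nabla\log c_{\alpha_i}(X_i)\big|^2 .
\]
For $i\in I_\alpha$ we have
\[
(\Gamma\bar b)_i=\Big[\kappa u_\alpha^\eps+\sum_\beta\gamma_{\alpha\beta}\Big(u_\alpha^\eps\,\chi^\eps*\mu_\beta^N-\chi^\eps*(u_\beta^\eps\mu_\beta^N)\Big)\Big](X_i).
\]
Let $Y$ range over the finitely many functions $\chi^\eps*(\phi\mu_\beta^N)-\bar\E\,\chi^\eps*(\phi\mu_\beta^N)$, where $\phi$ is either $1$ or a component of $u_\beta^\eps$. Since $\chi$ is even, $\bar\E\,\chi^\eps*(\phi\mu_\beta^N)=\phi c_\beta+O(\eps^2+N^{-1})$. So \eqref{smoothbalance} gives
\[
\big|(\Gamma\bar b)_i+\nabla\log c_\alpha(X_i)\big|\le C\Big(\eps^2+\frac1N+\sum_Y|Y(X_i)|\Big).
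\]
If $\rho_i\le3e$, then $\rho\le3e^2$ on $B(X_i,\eps)$. The functions $\eps^{|l|}\p^lY$ with $|l|\le d$ are therefore bounded on this ball. The Sobolev inequality on the ball yields
\[
|Y(X_i)|^2\le C\sum_{|l|\le d}\int\omega_i\,h\big(\eps^{|l|}\p^lY\big)\,\one_{\rho\le3e^2}\d x .
\]
The sum of the right-hand side over $i$ is at most $CN\sum_{|l|\le d}\int h(\eps^{|l|}\p^lY)\d x$. Each function $\eps^{|l|}\p^lY$ has the form required in Lemma \ref{lem:LLN}(b). Together with \eqref{dense}, this proves
\begin{equation}\label{friction}
\E\|\Gamma b+\nabla\Psi\|_*^2\le C\Big(\cH+N\eps^4+\frac N\nu\Big).
\end{equation}

\textbf{Step 5. Conclusion.} Inserting \eqref{boundary}, \eqref{transport} and \eqref{friction} into \eqref{relent}, we obtain
\[
\cH(t)\le3\cH(0)+CN\Big(\eps^4+\frac m{\eps^2}+\frac1\nu\Big)+C\int_0^t\cH(s)\d s .
\]
Gronwall's lemma gives \eqref{rate}.

If $F_0=\bar F_0$, then $F_t$ is symmetric within each species. As in \cite[Lemma 2.2]{CGH25}, we form at least $N/C(\mathbf K)$ disjoint groups of particles, each with law $F_t^{(\mathbf K)}$. Relative entropy with respect to a product measure is superadditive, so each group has relative entropy at most $C(\mathbf K)\cH(t)/N$. The Csisz\'ar--Kullback--Pinsker inequality now gives \eqref{L1rate}.
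\end{proof}

\section{Failure for a bounded number of neighbours}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\gamma=\gamma_{12}$ and $D=D_{12}=(\kappa+\gamma)^{-1}$. In this section, $\be$ is the first basis vector of $\R^d$. For a small amplitude $a>0$, consider the solution of \eqref{MS} given by
\[
c_1(t,x)=\tfrac12+a\,e^{-4\pi^2Dt}\cos(2\pi x_1),\qquad c_2=1-c_1 .
\]
The field $v=-2Da^{-1}\nabla c_1$ does not depend on $a$ and has the form $v=v_0(t,x)\be$. Set
\[
\mathcal I=\frac1D\int_0^T\|v\|_{L^2}^2\d t>0 .
\]
Constants in this proof do not depend on $a$. We assume that $\mu^N\to c$ in probability along a subsequence, and derive a contradiction for small $a$.

\textbf{Step 1. An upper bound for the dissipation.} Let
\[
\mathcal S(t)=\sum_\alpha\int c_\alpha\log(2c_\alpha)\d x=2\int\big(c_1-\tfrac12\big)^2\d x+O(a^4).
\]
Then $H_0=N\mathcal S(0)\le Ca^2N$ and $\mathcal S(0)-\mathcal S(T)=a^2\mathcal I+O(a^4)$. We apply \eqref{entineq} to $\sum_i\log(2c_{\alpha_i}(T,X_i))$ and use the assumed convergence. This gives $\liminf H(F_T|G)/N\ge\mathcal S(T)$.

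Let $\hat b$ satisfy \eqref{hypb} with a constant independent of $N$. By \eqref{EDI} with $g=\Gamma\hat b$ and by Proposition \ref{prop:balance},
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac1N\E\int_0^T\big(2\div\hat b-\hat b\cdot\Gamma\hat b\big)\d t\le a^2\mathcal I+Ca^4 .
\end{equation}

We shall use two consequences of the bound $H(F_t|G)\le Ca^2N$. First, by Lemma \ref{lem:LLN}(a) and \eqref{rho}, for large $\ell$
\begin{equation}\label{tail}
\E\int\rho\one_{\rho>\ell}\d x+\frac1N\E\,\#\{i:\rho_i>\ell\}\le C\big(a^2+e^{-\ell/C}\big).
\end{equation}
Second, suppose that a function $\Phi(X)$ changes by at most $K$ when one particle is moved. Then Marton's inequality \cite{Ma86} gives
\begin{equation}\label{marton}
|\E\Phi-\E_G\Phi|\le K\sqrt{NH(F_t|G)/2}\le CKaN .
\end{equation}

\textbf{Step 2. A field which nearly saturates \eqref{upper}.} Take $b$, $\bar b$ and $q_j$ from Lemma \ref{lem:cut} with $\vphi_1=av$, $\vphi_2=-av$ and $L=1/a$. By \eqref{tail}, we have $\E\sum_jq_j\le Ca^2N$. The assumed convergence gives
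\[
\frac1N\E\div\bar b\to a\int(c_1-c_2)\div v\d x=\frac{a^2}D\|v\|_{L^2}^2 .
\]
Consequently,
\begin{equation}\label{divlower}
\liminf_{N\to\infty}\frac1N\E\int_0^T\div b\d t\ge a^2\mathcal I-Ca^3 .
\end{equation}

Next, fix a large $R\le L$. Let $\theta_R$ be the piecewise linear function which equals $1$ on $[0,R]$ and $0$ on $[2R,\infty)$, and set
\[
E_R=\kappa|\bar b|^2+\frac12\sum_{i,j}\theta_R(\rho_i)\,w_{ij}|\bar b_i-\bar b_j|^2 .
\]
By Lemma \ref{lem:cut} and \eqref{rho},
\[
b\cdot\Gamma b\le E_R+Ca^2R\sum_iq_i+Ca^2\sum_{i:\,\rho_i>R}\min(\rho_i,L).
\]
We use \eqref{tail} at $\ell=R$ and integrate it over $\ell\in[R,L]$. This bounds the expectation of the last sum by $CN(La^2+Re^{-R/C})$.

Moving one particle changes $E_R$ by at most $C(R)a^2$. Indeed, each $\rho_i$ changes by at most $C/\nu$, so only indices with $\rho_i\le2R+C$ matter in the double sum. Each of them has $\sum_jw_{ij}\le CR$. A ball of radius $\eps$ contains at most $CR\nu$ of them, so by \eqref{omega} the changes of their $\rho_i$ add up to at most $CR$. Under $G$ we have
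\[
\E_GE_R\le\E_G[\bar b\cdot\Gamma\bar b]=Na^2\big((\kappa+\gamma)\|v\|_{L^2}^2+o(1)\big).
\]
Using \eqref{marton}, we conclude that
\begin{equation}\label{energyupper}
\limsup_{N\to\infty}\frac1N\E\int_0^Tb\cdot\Gamma b\d t\le a^2\big(\mathcal I+C(R)a+CRe^{-R/C}\big).
\end{equation}

\textbf{Step 3. A divergence-free corrector.} Since $d\ge2$, there is a divergence-free field $\zeta\in C_c^\infty(B(0,2);\R^d)$ with $\zeta=\be$ on $B(0,1)$ and $\int\zeta=0$. One can take $\zeta=(\p_2\psi,-\p_1\psi,0,\dots,0)$, where $\psi$ is compactly supported in $B(0,2)$ and $\psi(y)=y_2$ on $B(0,1)$.

Let $s_0=\min_{|y|\le3}\omega(y)$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,s_0/2]$ and equal to $0$ on $[s_0,\infty)$. For $i\in I_1$ and $j\in I_2$ with $|X_i-X_j|<2\eps$, denote the midpoint by $X_{ij}$ and put
\[
s_{ij}=\eps^d\sum_{l\ne i,j}\omega_l(X_{ij}),\qquad\zeta_{ij}=\vartheta(s_{ij})\,v_0(t,X_{ij})\,\zeta\Big(\frac{X_i-X_j}\eps\Big).
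\]
For the other pairs set $\zeta_{ij}=0$. We define
\[
b_i'=-\sum_{j\in I_2}\zeta_{ij}\quad(i\in I_1),\qquad b_j'=\sum_{i\in I_1}\zeta_{ij}\quad(j\in I_2).
\]
The operator $\nabla_{X_i}-\nabla_{X_j}$ annihilates $X_{ij}$ and $s_{ij}$, and $\zeta$ is divergence-free. Hence $\div b'=0$.

Call a pair $(i,j)$ \emph{active} if $|X_i-X_j|<2\eps$ and $s_{ij}<s_0$. All other particles are then more than $3\eps$ away from $X_{ij}$. Thus active pairs are disjoint, they interact with no other particle, and their midpoints are at least $2\eps$ apart. By \eqref{omega},
\begin{equation}\label{active}
\sup_y\sum_{(i,j)\text{ active}}\eps^d\omega^\eps(X_{ij}-y)\le C .
\end{equation}
Since $w_{ij}\le C/\nu$, the components of $b'$, $\p_tb'$ and $\Gamma b'$ are bounded. The row sums of $\eps|Db'|$ are bounded because $s_{ij}<s_0$ for active pairs, and the column sums are bounded by \eqref{active}. So $b'$ satisfies \eqref{hypb}.

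For an active pair we have $\bar b_i-\bar b_j=2av(t,X_{ij})+O(a\eps)$. Therefore
\[
b\cdot\Gamma b'=-2a\Phi+O\Big(a\eps N+a\sum_iq_i\Big),\qquad
\Phi:=\sum_{i\in I_1,\,j\in I_2}(\kappa+2w_{ij})\,v(t,X_{ij})\cdot\zeta_{ij}.
\]
By \eqref{active}, moving one particle changes $\Phi$ by at most $C$.

Under $G$, the conditional expectation of $\vartheta(s_{ij})$ given $X_i$ and $X_j$ is a constant $\bar\vartheta_N$, by translation invariance. We claim that $\bar\vartheta_N\ge\vartheta_*>0$ for large $N$. For fixed $r$, the probability that no other particle lies within $r\eps$ of $X_{ij}$ is bounded below, because $\nu$ is bounded. Conditionally on this event, $s_{ij}$ has mean at most $C\nu e^{-3r/4}$, which is less than $s_0/4$ for large $r$. Markov's inequality proves the claim.

Since $\int\zeta=0$ and $\zeta=\be$ on the support of $\chi$,
\[
\E_G\Phi=\frac{N^2}4\,\bar\vartheta_N\|v\|_{L^2}^2\int\Big(\kappa+\frac{2\gamma}N\chi^\eps(z)\Big)\,\be\cdot\zeta(z/\eps)\d z=\frac N2\gamma\,\bar\vartheta_N\|v\|_{L^2}^2 .
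\]
Set $\mathcal I'=\gamma\vartheta_*D\,\mathcal I>0$. By \eqref{marton},
\begin{equation}\label{cross}
\limsup_{N\to\infty}\frac1N\E\int_0^Tb\cdot\Gamma b'\d t\le-a\mathcal I'+Ca^2 .
\end{equation}

\textbf{Step 4. Conclusion.} We use $\hat b=b+sab'$ in \eqref{upper}, with $0<s<1$. Inserting \eqref{divlower}, \eqref{energyupper} and \eqref{cross}, and dividing by $a^2$, we obtain
\[
2s\mathcal I'-Cs^2\le C(R)a+CRe^{-R/C}.
\]
We fix $s$ so small that the left-hand side is positive. We then take $R$ large and finally $a$ small. This contradicts the inequality. The choice of $a$ does not depend on the subsequence, so the theorem is proved.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rev}}\label{app:rev}

The generator of \eqref{SDE} is the sum of $V\cdot\nabla_X$ and an Ornstein--Uhlenbeck operator in $V$. The first part is antisymmetric in $L^2(G)$ and odd under $V\mapsto-V$. The second part is symmetric and even. We use the following standard consequence, see \cite[Section 2.2.3]{LRS10}: the measure $G$ is invariant, and under $\P_G$ the process $(X(t-s),-V(t-s))_{s\le t}$ has the same law as $(X(s),V(s))_{s\le t}$.

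Write $Z_s=(X(s),V(s))$, $\xi_s=(\Gamma^{-1}g)(s,Z_s)$ and $Q=\int_0^t\|g\|_*^2\d s$. Let $\mathcal L=\int_0^t\xi\cdot{\rm d}\mathcal N$. Let $\hat{\mathcal L}$ be the It\^o integral of $(\xi_{t-s})_{s\le t}$ against the martingale $\mathcal N$ of the reversed process. Both are terminal values of continuous local martingales with total bracket $2Q$. Exponential local martingales are supermartingales, so
\begin{equation}\label{supermart}
\E_G\,e^{\mathcal L-Q}\le1,\qquad\E_G\big[e^{-\hat{\mathcal L}-Q}\,\big|\,Z_t\big]\le1 .
\end{equation}
Along partitions $(t_k)$ of $[0,t]$ with vanishing mesh we have, in probability,
\begin{align*}
\mathcal L&=\lim\sum_k\xi_{t_k}\cdot\Big(M\big(V(t_{k+1})-V(t_k)\big)+\int_{t_k}^{t_{k+1}}\Gamma V\d s\Big),\\
\hat{\mathcal L}&=\lim\sum_k\xi_{t_{k+1}}\cdot\Big(M\big(V(t_{k+1})-V(t_k)\big)-\int_{t_k}^{t_{k+1}}\Gamma V\d s\Big).
\end{align*}
Since $\Gamma$ does not depend on $V$, the covariation of $\xi$ and $MV$ equals $2\int_0^t\sum_im_{\alpha_i}^{-1}\div_{V_i}g_i\d s$. Subtracting the two sums therefore gives
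\begin{equation}\label{LZ}
\mathcal L-\hat{\mathcal L}=2\int_0^t\J g\d s .
\end{equation}
Inequality \eqref{expbound} follows from \eqref{supermart}, \eqref{LZ} and the Cauchy--Schwarz inequality.

For a bounded function $\psi$, the second bound in \eqref{supermart} gives
\[
\E_G\exp\Big(\psi(Z_t)+2\int_0^t\J g\d s-\mathcal L-Q\Big)\le\int e^\psi\d G .
\]
We apply \eqref{entineq} on path space. By \eqref{kinetic}, all terms are integrable under $\P$, and $\E\mathcal L=0$. Hence
\[
\int\psi\d F_t-\log\int e^\psi\d G+\E\Big[2\int_0^t\J g\d s-Q\Big]\le H_0 .
\]
Taking the supremum over $\psi$ proves \eqref{EDI}.\qed

\subsection{Proof of Lemma \ref{lem:LLN}}\label{app:LLN}

Let $(x_q)$ be a translate of the regular grid on $\T^d$ with $Q=\lceil1/\eps\rceil^d$ points. Then $\nu Q\ge N$. By \eqref{omega}, there is a constant $C_3$ such that $\sum_q\eps^d\omega^\eps(x_q-y)\le C_3$ for all $y$. Averaging over the translates turns a sum over the grid into $Q$ times an integral.

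(a) For $s\in\{0,1\}^Q$, let $\zeta_j=\eps^d\sum_qs_q\omega_j(x_q)$. Under $\bar F$ these variables are independent, take values in $[0,C_3]$, and satisfy $\sum_j\bar\E\zeta_j\le A\nu|s|^2$. Define $a$ by $Ae^{C_3a}=\ell/4$. For large $\ell$ we have $a\ge1$ and $a\ge C^{-1}\log\ell$. The inequality $e^{a\zeta_j}\le1+ae^{C_3a}\zeta_j$ gives
\[
\bar\E\exp\Big(a\nu\sum_qs_q\big(\rho(x_q)-\ell/2\big)\Big)\le e^{-a\nu\ell|s|^2/4}.
\]
Summing over $s$, we obtain
\[
\log\bar\E\exp\Big(a\nu\sum_q\big(\rho(x_q)-\ell/2\big)_+\Big)\le Qe^{-\nu\ell/4}.
\]
We apply \eqref{entineq} and average over the translates. The claim follows from $\rho\one_{\rho>\ell}\le2(\rho-\ell/2)_+$.

(b) Let $\Sigma=\nu^{-1/2}\Z\cap[-1,1]$. For every $y\in\R$,
\begin{equation}\label{dual}
\max_{s\in\Sigma}\Big(sy-\frac{s^2}2\Big)\ge\frac{h(y)}4-\frac1{2\nu}.
\end{equation}
If $|y|\le1$, this is seen by rounding $y$ towards zero. If $|y|>1$, one takes $s=\pm\max\Sigma$ and uses $\max\Sigma\ge1/2$.

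For $s\in\Sigma^Q$, let $\zeta_j=\eps^d\sum_qs_qK_j(x_q,X_j)$. These variables are independent under $\bar F$ and bounded by $AC_3$. By the Cauchy--Schwarz inequality, $\sum_j\bar\E\zeta_j^2\le C\nu|s|^2$. Since $\nu\sum_qs_qY(x_q)=\sum_j(\zeta_j-\bar\E\zeta_j)$, we have for $0<a\le1$
\[
\bar\E\exp\Big(a\nu\sum_qs_qY(x_q)\Big)\le e^{Ca^2\nu|s|^2}.
\]
Fix $a$ such that $Ca\le1/4$. Then
\[
\bar\E\exp\Big(a\nu\max_{s\in\Sigma^Q}\sum_q\Big(s_qY(x_q)-\frac{s_q^2}2\Big)\Big)\le\sum_{s\in\Sigma^Q}e^{-a\nu|s|^2/4}\le\Big(\sum_{l\in\Z}e^{-al^2/4}\Big)^Q .
\]
By \eqref{entineq} and \eqref{dual}, it follows that $\nu\,\E\sum_qh(Y(x_q))\le C(\cH+Q)$. Averaging over the translates completes the proof.\qed

\subsection{Weak--strong uniqueness}\label{app:unique}

Weak--strong uniqueness for \eqref{MS} is due to \cite{HJT22}. We include the short argument for the class of Definition \ref{weak}. Let $c$ be a weak solution with velocities $u$. Let $\tilde c$ be a smooth positive solution with velocities $\tilde u$ and the same initial datum. Set
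\[
f_\alpha=\kappa u_\alpha+\sum_\beta\gamma_{\alpha\beta}c_\beta(u_\alpha-u_\beta),
\]
and define $\tilde f_\alpha$ in the same way. By \eqref{dusty}, we have $\nabla c_\alpha=-c_\alpha f_\alpha$ and $\nabla\log\tilde c_\alpha=-\tilde f_\alpha$. Moreover, $c_\alpha|f_\alpha|^2$ is integrable.

Since $c_\alpha\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, the chain rule applies to $(c_\alpha+\eta)\log(c_\alpha+\eta)$ for $\eta>0$. Letting $\eta\to0$ by dominated convergence gives
\[
\frac{\rm d}{{\rm d}t}\int c_\alpha\log c_\alpha\d x=-\int c_\alpha u_\alpha\cdot f_\alpha\d x .
\]
Using $\p_t\log\tilde c_\alpha=-\div\tilde u_\alpha+\tilde u_\alpha\cdot\tilde f_\alpha$, we also have
\[
\frac{\rm d}{{\rm d}t}\int c_\alpha\log\tilde c_\alpha\d x=\int c_\alpha\big(\tilde u_\alpha\cdot\tilde f_\alpha-\tilde u_\alpha\cdot f_\alpha-u_\alpha\cdot\tilde f_\alpha\big)\d x .
\]
Let $\mathcal E=\sum_\alpha\int c_\alpha\log(c_\alpha/\tilde c_\alpha)\d x$ and $y_\alpha=u_\alpha-\tilde u_\alpha$. Subtracting the two identities and using the symmetry of $\gamma$, we find
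\[
\begin{aligned}
\frac{{\rm d}\mathcal E}{{\rm d}t}=-\sum_\alpha\int c_\alpha y_\alpha\cdot(f_\alpha-\tilde f_\alpha)
={}&-\kappa\sum_\alpha\int c_\alpha|y_\alpha|^2-\frac12\sum_{\alpha,\beta}\gamma_{\alpha\beta}\int c_\alpha c_\beta|y_\alpha-y_\beta|^2\\
&-\sum_{\alpha,\beta}\gamma_{\alpha\beta}\int c_\alpha(c_\beta-\tilde c_\beta)\,y_\alpha\cdot(\tilde u_\alpha-\tilde u_\beta).
\end{aligned}
\]
By Young's inequality, the right-hand side is at most $C\|c-\tilde c\|_{L^2}^2$. All fractions lie in $[0,1]$ and sum to one, so $\|c-\tilde c\|_{L^2}^2\le2\mathcal E$. Since $\mathcal E(0)=0$, Gronwall's lemma gives $c=\tilde c$.\qed

\end{document}
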